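# The elliptic Hall algebra and the higher Hochschild homology of quantum Heisenberg categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hochschild homology algebra, in all degrees, of the deformed Khovanov Heisenberg category and of the quantum Heisenberg category of any central charge. In characteristic zero and away from roots of unity, it is an extension of the elliptic Hall algebra by odd generators of degree one. We also give a presentation of the degree zero part which remains valid at roots of unity. Finally, we prove in characteristic zero the conjectures of Licata–Savage and Brundan–Savage–Webster on the Grothendieck rings of these categories.

## 1. Introduction

The Hochschild homology $\mathrm{HH}_*(\mathcal C)$ of a linear monoidal category is a graded algebra, with product induced by the tensor product. Its degree zero part is the trace $\operatorname{Tr}(\mathcal C)$, which receives the Chern character from the Grothendieck ring. For quantum Heisenberg categories the trace has been computed away from roots of unity. Here we determine the whole graded algebra, and we remove the restriction on roots of unity in degree zero.

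### 1.1. The Heisenberg categories

Let $q$, $t$ and $z=q-q^{-1}$ be units in the ground ring $\Bbbk$, and put $\{d\}=q^d-q^{-d}$. We write $\mathcal H$ for the deformed Heisenberg category of Licata and Savage [LS13], with Hecke parameter $q^2$. Brundan, Savage and Webster [BSW20] defined a category $\mathrm{Heis}_k=\mathrm{Heis}_k(z,t)$ for each central charge $k\in\mathbb Z$. The category $\mathrm{Heis}_{-1}(z,-z^{-1})$ is obtained from $\mathcal H$ by inverting the dot.

### 1.2. The elliptic Hall algebra

Let $\mathfrak g$ be the graded Lie superalgebra whose basis consists of a central element $\kappa$ and elements $w_{\mathbf x}$ in degree $0$, and elements $\xi_{\mathbf x}$ in degree $1$. Here $\mathbf x=(a,b)$ runs over $\mathbb Z^2\setminus\{0\}$, and we set $w_0=\xi_0=0$. The brackets are

$$
\begin{aligned}
{}[w_{\mathbf x},w_{\mathbf y}]&=-\{\det(\mathbf x\,\mathbf y)\}\,w_{\mathbf x+\mathbf y}+a\,\delta_{\mathbf x,-\mathbf y}\,\kappa, &&(1.1)\\
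[w_{\mathbf x},\xi_{\mathbf y}]&=-\{\det(\mathbf x\,\mathbf y)\}\,\xi_{\mathbf x+\mathbf y}, &&(1.2)\\
[\xi_{\mathbf x},\xi_{\mathbf y}]&=0. &&(1.3)
\end{aligned}
$$

Thus the odd part is the adjoint representation of the even part modulo $\kappa$. Put $\mathbb E_k=U(\mathfrak g)/(\kappa-k)$. Let $\mathbb E_k^{\geq}$ be the subalgebra generated by the $w_{a,b}$ with $b\ge0$ and the $\xi_{a,b}$ with $b\ge1$.

The degree zero part of $\mathbb E_k$ is a central reduction of a central extension of the elliptic Hall algebra of [BS12], specialized at $\sigma=\bar\sigma^{-1}=q^2$. For generic $q$, Cautis, Lauda, Licata, Samuelson and Sussan [CLLSS] identified $\operatorname{Tr}(\mathcal H)$ with the degree zero part of $\mathbb E_{-1}^{\geq}$. Mousaaid and Savage [MoS21] then identified $\operatorname{Tr}(\mathrm{Heis}_k)$ with the degree zero part of $\mathbb E_k$, assuming that $\{d\}$ is invertible for all $d\neq0$. Both results build on the work of Morton and Samuelson [MS17] on the skein algebra of the torus.

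### 1.3. The comparison

**Theorem 1.1.** *Let $\Bbbk$ be a field of characteristic zero, and suppose that $q$ is not a root of unity. For all $k$ and $t$ there are isomorphisms of graded algebras*
$$\mathbb E_k\cong \mathrm{HH}_*(\mathrm{Heis}_k),\qquad \mathbb E_{-1}^{\geq}\cong \mathrm{HH}_*(\mathcal H),$$
*sending $w_{\pm1,b}$ to the upward, respectively downward, strand with $b$ dots. Connes' differential is the derivation given by $Bw_{a,b}=b\,\xi_{a,b}$ and $B\xi_{a,b}=0$.*

The hypothesis on $q$ is necessary, already in degree zero (Remark 6.2). The trace nevertheless has a uniform presentation. Write $d(\mathbf x)=\gcd(a,b)$.

**Theorem 1.2.** *Let $\Bbbk$ be any commutative $\mathbb Q$-algebra in which $q,t,z$ are units. Then $\operatorname{Tr}(\mathrm{Heis}_k)$ has generators $v_{\mathbf x}$, $\mathbf x=(a,b)\in\mathbb Z^2\setminus\{0\}$, and defining relations*
$$
[v_{\mathbf x},v_{\mathbf y}]=
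\begin{cases}
ka\,\{d(\mathbf x)\}^2&\text{if }\mathbf x=-\mathbf y,\\[2pt]
-\{d(\mathbf x)\}\{d(\mathbf y)\}\dfrac{\{\det(\mathbf x\,\mathbf y)\}}{\{d(\mathbf x+\mathbf y)\}}\,v_{\mathbf x+\mathbf y}&\text{otherwise.}
\end{cases}\tag{1.4}
$$
*The ordered monomials form a basis. The same holds for $\operatorname{Tr}(\mathcal H)$, with $k=-1$ and the generators restricted to $b\geq0$.*

Since $d(\mathbf x+\mathbf y)$ divides $\det(\mathbf x\,\mathbf y)$, the fraction in (1.4) is a Laurent polynomial in $q$.

The proof of Theorem 1.1 starts with a stratification of the positive affine Hecke algebras, which shows that characters of standard modules detect their Hochschild homology. These characters turn the product into a computation in a quantum torus. A second stratification gives a triangular decomposition of the homology of the Heisenberg categories. The cross relations are then deduced from the theorem of Mousaaid and Savage, using Connes' differential and one computation in $K_1$.

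Several ingredients have precedents. Solleveld [Sol13] used families of representations to compute the Hochschild homology of an individual affine Hecke algebra; see also [Daw26]. Koenig and Xi [KX12] stratified the full affine Hecke algebra using cells. Our use of Hall–Littlewood functions is suggested by Kato's work [Kat15] at $q=1$. For Theorem 1.2 we adapt the straightening idea behind He and Nie's basis of the cocenter [HN14]. Gorsky and Neguţ [GN22] found integral generators, and some relations, for the trace of the affine Hecke tower.

### 1.4. The Grothendieck ring

Consider the $\mathbb Q$-algebra with generators $p_a$, $a\neq0$, and relations $[p_a,p_{a'}]=ka\,\delta_{a,-a'}$. Regard $p_{\pm1},p_{\pm2},\dots$ as two sets of power sums, and let $\mathfrak h_k$ be the subring generated by the corresponding elementary symmetric functions $e_n^\pm$.

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1, there are ring isomorphisms $K_0(\operatorname{Kar}\mathrm{Heis}_k)\cong\mathfrak h_k$ and $K_0(\operatorname{Kar}\mathcal H)\cong\mathfrak h_{-1}$.*

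These were conjectured in [BSW20, §1] and [LS13, §1]. The degenerate analogue is the main theorem of [BSW23]. Chen and Xi [CX12] had already applied the stratification of [KX12] to the $K$-theory of affine Hecke algebras.

Section 2 collects general facts. Sections 3 and 4 treat affine Hecke algebras, and Section 5 gives the triangular decomposition. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

## 2. Hochschild homology and stratifications

We use the following standard properties of Hochschild homology over a field $\Bbbk$ [Lod98].

- It is Morita invariant and commutes with filtered colimits.
- The shuffle product gives a Künneth isomorphism, for which $B$ is a derivation. Hence $B$ is a derivation of $\mathrm{HH}_*(\mathcal C)$ when $\mathcal C$ is monoidal.
- The center of an algebra acts on its homology, and homology commutes with central localization.
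- For a polynomial ring or a localization of one, $\mathrm{HH}_*$ is the algebra $\Omega^*$ of differential forms over $\Bbbk$, and $B$ is the de Rham differential.

Call an idempotent $e$ of an algebra $E$ *stratifying* if $Ee$ is a free right $eEe$-module and multiplication $Ee\otimes_{eEe}eE\to EeE$ is bijective. The categories of perfect complexes over $eEe$, $E$ and $E/EeE$ then form an exact sequence up to direct summands [CPS96, Nee92]. The localization theorems of [Kel98] and [Sch06] give a natural long exact sequence
$$\cdots\to \mathsf F_j(eEe)\to \mathsf F_j(E)\to \mathsf F_j(E/EeE)\to \mathsf F_{j-1}(eEe)\to\cdots,\tag{2.1}$$
where $\mathsf F_*$ is either Hochschild homology or nonconnective $K$-theory.

## 3. Affine Hecke algebras

In this section $\Bbbk$ is a field of characteristic zero and $q$ is not a root of unity.

### 3.1. The tower

The algebra $\mathrm{AH}_n$ is generated by $\tau_1,\dots,\tau_{n-1}$, satisfying the braid relations, and commuting units $x_1,\dots,x_n$, with
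$$(\tau_i-q)(\tau_i+q^{-1})=0,\qquad \tau_ix_i\tau_i=x_{i+1},\qquad \tau_ix_j=x_j\tau_i\quad(j\ne i,i+1).$$
The $\tau_i$ generate the semisimple algebra $H_n$. The $\tau_i$ and $x_j$ generate the positive subalgebra $\mathrm{AH}_n^+=\Bbbk[x_1,\dots,x_n]\otimes H_n$. Grading it by degree in the $x_j$, its Hilbert series is $n!/(1-s)^n$. Symmetric Laurent polynomials in the $x_j$ are central, and $\mathrm{AH}_n=\mathrm{AH}_n^+[(x_1\cdots x_n)^{-1}]$. Let $*$ be the anti-involution fixing the generators.

We number strands from right to left. Juxtaposition makes
$$\mathrm{HH}_*(\mathrm{AH})=\bigoplus_{n\ge0}\mathrm{HH}_*(\mathrm{AH}_n)$$
an algebra, and likewise $\mathrm{HH}_*(\mathrm{AH}^+)$.

### 3.2. Standard modules

Let $u_1,\dots,u_l$ be nonzero elements of a field $L\supset\Bbbk$, with $u_i/u_j\notin q^{2\mathbb Z}$ for $i\neq j$. Let $\lambda\in\mathbb Z_{\ge0}^l$ have sum $n$. To a word $\omega$ containing each letter $j$ exactly $\lambda_j$ times, attach the point $p(\omega)\in L^n$ with coordinates
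$$p_r(\omega)=u_{\omega_r}\,q^{2\#\{r'<r\,:\,\omega_{r'}=\omega_r\}}.$$

The polynomial representation of $\mathrm{AH}_n$ is given by
$$\tau_if=qf+c(x_i,x_{i+1})(s_if-f),\qquad c(x,y)=\frac{qx-q^{-1}y}{x-y}.$$
If $\omega_i=\omega_{i+1}$, then $c(x_i,x_{i+1})$ vanishes at $p(\omega)$. Otherwise it is finite and nonzero there, and $p(s_i\omega)=s_ip(\omega)$. Evaluation at these points therefore makes the space of $L$-valued functions on words into a module $M_\lambda(u)$. We write $M_\lambda$ when $L=\Bbbk(u_1,\dots,u_l)$ is the field of rational functions.

The generators are self-adjoint for the nondegenerate form
$$\langle f,g\rangle=\sum_\omega f(\omega)g(\omega)\prod_{r<r',\ \omega_r\ne\omega_{r'}}c\big(p_r(\omega),p_{r'}(\omega)\big)^{-1}.$$
Cutting words after the $m$th letter shows that the restriction to $\mathrm{AH}_{n-m}\otimes \mathrm{AH}_m$ is
$$M_\lambda(u)=\bigoplus_{\mu+\nu=\lambda,\ |\mu|=m}M_\nu(q^{2\mu}u)\otimes M_\mu(u),\tag{3.1}$$
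where $(q^{2\mu}u)_j=q^{2\mu_j}u_j$.

A composition $\alpha$ of $n$ divides the positions into consecutive blocks. Let $\varepsilon_\alpha\in H_n$ be the product of the antisymmetrizing idempotents of the blocks. It is fixed by $*$, and rearranging $\alpha$ conjugates it by a unit of $H_n$. We write $\lambda'$ for the transpose of a partition.

**Lemma 3.1.** *Let $\lambda,\mu$ be partitions of $n$, and let $\alpha$ be a rearrangement of $\lambda'$. Then $\varepsilon_\alpha M_\mu(u)=0$ unless $\mu\trianglelefteq\lambda$. The space $\varepsilon_\alpha M_\lambda(u)$ is a line. Its support is exactly the set of words in which every block, of length $h$ say, is a permutation of $1,\dots,h$.*

*Proof.* The equation $\tau_if=-q^{-1}f$ says that $f(\omega)=0$ when $\omega_i=\omega_{i+1}$, and otherwise that
$$c(p_i,p_{i+1})f(s_i\omega)=-c(p_{i+1},p_i)f(\omega),\qquad p=p(\omega).$$
Impose these equations within each block. A solution vanishes on words with a repeated letter in some block. On each remaining orbit of the Young subgroup, it is an arbitrary multiple of the nowhere zero function $\prod(qp_r-q^{-1}p_{r'})$, where $r<r'$ run over pairs in a common block.

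These orbits correspond to $0$–$1$ matrices with row sums $\mu$ and column sums $\alpha$. Such a matrix exists only if $\mu\trianglelefteq\lambda$, and there is exactly one if $\mu=\lambda$ [Mac95, I.6]. ∎

Let $\eta_\lambda$ span $\varepsilon_{\lambda'}M_\lambda(u)$.

### 3.3. A stratification

Let $m_i=m_i(\lambda)$ be the number of parts of $\lambda$ equal to $i\geq1$. If $m_i>0$, let $\lambda^{(i)}$ be the partition obtained by lowering one such part by $1$. Define polynomials by $W_\varnothing=1$ and
$$W_\lambda=\sum_{i:\,m_i>0}(1+s+\dots+s^{m_i-1})\,W_{\lambda^{(i)}}.$$
By the Pieri rule for Hall–Littlewood functions [Mac95, III.3], $p_1^n=\sum_\lambda W_\lambda P_\lambda$. Taking the scalar product of each side with itself [Mac95, III.4] gives
$$\sum_{\lambda\vdash n}\frac{W_\lambda^2}{\prod_i\prod_{r=1}^{m_i}(1-s^r)}=\frac{n!}{(1-s)^n}.\tag{3.2}$$

**Lemma 3.2.** *There is a set $\mathcal A_\lambda\subset \mathrm{AH}_n^+\varepsilon_{\lambda'}$ of homogeneous elements, with degree generating function $W_\lambda$, such that $\mathcal A_\lambda\eta_\lambda$ is a basis of $M_\lambda(u)$ for every $u$.*

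*Proof.* We use induction on $n$. Write $M_\lambda(u)=\bigoplus_jN_j$ according to the last letter. Each $N_j$ is an $\mathrm{AH}_{n-1}$-module, and $x_n$ acts on the $N_j$ by distinct scalars.

Fix $i$ with $m_i>0$, and put $h=\lambda_i'$ and $\mu=\lambda^{(i)}$. Let $\alpha$ be a rearrangement of $\lambda'$ with last part $h$. Lowering this part by $1$ gives a rearrangement $\beta$ of $\mu'$. Choose units $g\in H_n$ and $g'\in H_{n-1}$ conjugating $\varepsilon_{\lambda'}$ to $\varepsilon_\alpha$ and $\varepsilon_\beta$ to $\varepsilon_{\mu'}$. By Lemma 3.1,
$$g'g\,\eta_\lambda=\sum_{j\le h}\eta_j,\qquad 0\ne\eta_j\in\varepsilon_{\mu'}N_j.$$

For $h-m_i<j\le h$, the module $N_j$ is $M_\mu$ with permuted parameters, so $\mathcal A_\mu\eta_j$ is a basis of it. By the Vandermonde determinant, the elements
$$a\,x_n^r\,g'g\,\varepsilon_{\lambda'},\qquad a\in\mathcal A_\mu,\quad 0\le r<m_i,$$
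send $\eta_\lambda$ to a basis of $\bigoplus_{j\le h}N_j$ modulo $\bigoplus_{j\le h-m_i}N_j$. Let $\mathcal A_\lambda$ be the union of these sets over $i$. ∎

Let $\Lambda_\lambda\subset\Bbbk[u_1,\dots,u_{\ell(\lambda)}]$ consist of the polynomials symmetric in each group of variables $\{u_j:\lambda_j=i\}$. It is a polynomial ring, with generators of degrees $1,\dots,m_i$ for each $i$. Fix a total order on partitions of $n$ refining dominance. Let $J_\lambda$ and $J_{<\lambda}$ be the ideals of $\mathrm{AH}_n^+$ generated by the $\varepsilon_{\mu'}$ with $\mu\le\lambda$ and $\mu<\lambda$ respectively.

**Proposition 3.3.** *The idempotent $\varepsilon=\varepsilon_{\lambda'}$ is stratifying in $\bar A=\mathrm{AH}_n^+/J_{<\lambda}$. The action on $\eta_\lambda\in M_\lambda$ identifies $\varepsilon\bar A\varepsilon$ with $\Lambda_\lambda$.*

*Proof.* The $r$th power sum in the variables $x_j$ of the $i$th block commutes with $\varepsilon$. By Lemma 3.1 it acts on $\eta_\lambda$ by $q^{2r(i-1)}\sum_{j\le\lambda_i'}u_j^r$. These scalars generate $\Lambda_\lambda$. So each homogeneous $f\in\Lambda_\lambda$ is the eigenvalue of some $\tilde f\in\varepsilon \mathrm{AH}_n^+\varepsilon$ of the same degree.

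Consider the elements
$$a\tilde fb^*,\qquad \lambda\vdash n,\quad a,b\in\mathcal A_\lambda,\tag{3.3}$$
where $f$ runs over a homogeneous basis of $\Lambda_\lambda$. Such an element kills $M_\mu$ for $\mu>\lambda$. It acts on $M_\lambda$ as $fE_{ab}$, where
$$E_{ab}(m)=\frac{\langle b\eta_\lambda,m\rangle}{\langle\eta_\lambda,\eta_\lambda\rangle}\,a\eta_\lambda .$$
The denominator is nonzero because $\varepsilon$ is a self-adjoint idempotent of rank one. By Lemma 3.2, the $E_{ab}$ form an $L$-basis of $\operatorname{End}_L(M_\lambda)$.

Hence a nontrivial $\Bbbk$-linear combination of the elements (3.3) acts nontrivially on $M_\lambda$, where $\lambda$ is the largest partition involved. These elements are therefore independent, and by (3.2) they form a basis of $\mathrm{AH}_n^+$. The same observation shows that $J_\lambda$ is spanned by those with index at most $\lambda$. Thus $\bar A\varepsilon\bar A$ acts faithfully on $M_\lambda$, with image $\bigoplus_{a,b}\Lambda_\lambda E_{ab}$.

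If $y\in\varepsilon\bar A\varepsilon$ acts on $\eta_\lambda$ by $f$, then $ayb^*$ acts as $fE_{ab}$, so $f\in\Lambda_\lambda$. This identifies the corner. Any $y\in\bar A\varepsilon$ acts as $\sum_af_aa$ for unique $f_a\in L$, and considering $yb^*$ shows that $f_a\in\Lambda_\lambda$. So $\bar A\varepsilon$ is free on $\mathcal A_\lambda$. Applying $*$, we see that $\varepsilon\bar A$ is free on $\mathcal A_\lambda^*$. Multiplication onto $\bar A\varepsilon\bar A$ is therefore bijective. ∎

### 3.4. The homology of the tower

The action on $M_\lambda$, followed by Morita invariance, defines a character
$$\operatorname{ch}_\lambda:\mathrm{HH}_*(\mathrm{AH}_n)\to \mathrm{HH}_*(\operatorname{End}_LM_\lambda)=\Omega^*(L).$$
It commutes with $B$ and is linear over the symmetric Laurent polynomials, which act on $M_\lambda$ by scalars.

**Corollary 3.4.** *The characters $\operatorname{ch}_\lambda$, $\lambda\vdash n$, are jointly injective on $\mathrm{HH}_*(\mathrm{AH}_n^+)$ and on $\mathrm{HH}_*(\mathrm{AH}_n)$. As bigraded vector spaces, $\mathrm{HH}_*(\mathrm{AH}_n^+)\cong\bigoplus_{\lambda\vdash n}\Omega^*(\Lambda_\lambda)$.*

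*Proof.* The composite of $\mathrm{HH}_*(\Lambda_\lambda)\to \mathrm{HH}_*(\bar A)$ with $\operatorname{ch}_\lambda$ is the natural map $\Omega^*(\Lambda_\lambda)\to\Omega^*(L)$. This is injective, since $\Lambda_\lambda$ is a polynomial ring and $L$ is finite separable over its fraction field. So (2.1) breaks into short exact sequences, and both claims for $\mathrm{AH}_n^+$ follow by descending induction on $\lambda$. Injectivity persists after inverting $x_1\cdots x_n$, which acts on each $M_\lambda$ by a nonzero scalar. ∎

Let $\mathfrak n\subset\mathfrak g$ be spanned by the $w_{a,b}$ and $\xi_{a,b}$ with $a>0$. Let $\mathfrak n^{\geq}\subset\mathfrak n$ be spanned by those $w_{a,b}$ with $b\ge0$ and those $\xi_{a,b}$ with $b\ge1$.

**Theorem 3.5.** *There is an algebra isomorphism $U(\mathfrak n)\cong \mathrm{HH}_*(\mathrm{AH})$ which restricts to $U(\mathfrak n^{\geq})\cong \mathrm{HH}_*(\mathrm{AH}^+)$. Under it,*
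$$w_{1,b}=[x_1^b],\qquad \xi_{1,0}=[x_1^{-1}\otimes x_1],\qquad Bw_{a,b}=b\,\xi_{a,b},\qquad B\xi_{a,b}=0,$$
*and*
$$\{r\}(x_1^r+\dots+x_a^r)\,\xi_{a,b}=\{ra\}\,\xi_{a,b+r}.\tag{3.4}$$

*Proof.* Adjoin to $\Omega^*(\Bbbk(u_1,\dots,u_l))$ commuting even variables $D_1,\dots,D_l$, with $f(u)D^\mu=D^\mu f(q^{2\mu}u)$ for every form $f$. Characters are additive on direct sums and multiplicative on tensor products. So (3.1) shows that
$$\operatorname{ch}=\sum_{\lambda\in\mathbb Z_{\ge0}^l}D^\lambda\operatorname{ch}_\lambda$$
is an algebra homomorphism. By Corollary 3.4, these homomorphisms are jointly injective as $l$ varies.

We have $\operatorname{ch}[\varepsilon_{(r)}]=e_r(D_1,\dots,D_l)$. Newton's formulas in the classes $[\varepsilon_{(r)}]$ therefore give classes $w_{a,0}$ with character $\sum_jD_j^a$. The central element
$$\zeta_{a,b}=\frac{q^{(a-1)b}\,(x_1^b+\dots+x_a^b)}{1+q^{2b}+\dots+q^{2(a-1)b}}$$
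acts by $(q^{a-1}u_j)^b$ on the module whose only word is $j\cdots j$. Define
$$w_{a,b}=\zeta_{a,b}\,w_{a,0},\qquad \xi_{a,b}=\zeta_{a,b-1}\,Bw_{a,1}.$$
The classes indexed by the basis of $\mathfrak n^{\geq}$ lie in $\mathrm{HH}_*(\mathrm{AH}^+)$. With $Y^j_{a,b}=q^{(a-1)b}D_j^au_j^b$, we get
$$\operatorname{ch}w_{\mathbf x}=\sum_jY^j_{\mathbf x},\qquad \operatorname{ch}\xi_{\mathbf x}=\sum_jY^j_{\mathbf x}\,\frac{du_j}{u_j}.\tag{3.5}$$
Now $Y^j_{\mathbf x}Y^j_{\mathbf y}=q^{-\det(\mathbf x\,\mathbf y)}Y^j_{\mathbf x+\mathbf y}$, terms with different $j$ supercommute, and $du_j/u_j$ commutes with $D_j$. Relations (1.1)–(1.3) and all the stated formulas follow.

For injectivity, take a nontrivial combination of PBW monomials of maximal length $l$. In its character in $l$ variables, keep only the terms divisible by $D_1\cdots D_l$. Shorter monomials contribute nothing. Those of length $l$ contribute their supersymmetrizations in $\mathfrak n^{\otimes l}$, which are linearly independent.

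For surjectivity, let $y$ record the number of strands and $h$ the homological degree. By Corollary 3.4 and the $q$-binomial theorem, the Hilbert series of $\mathrm{HH}_*(\mathrm{AH}^+)$ is
$$\prod_{a\ge1}\sum_{m\ge0}y^{am}\prod_{r=1}^m\frac{1+hs^r}{1-s^r}=\prod_{a\ge1,\ b\ge0}\frac{1+hy^as^{b+1}}{1-y^as^b}.$$
This is also the Hilbert series of $U(\mathfrak n^{\geq})$, which proves the second isomorphism.

Finally, multiplication by $x_1\cdots x_n$ on the $n$th summand is an algebra automorphism $\theta$ of $\mathrm{HH}_*(\mathrm{AH})$. By (3.5), it sends $w_{a,b}$ to $w_{a,a+b}$ and $\xi_{a,b}$ to $\xi_{a,a+b}$. Some power of $\theta$ carries any given class into $\mathrm{HH}_*(\mathrm{AH}^+)$, so the first map is surjective too. ∎

## 4. The skein of the torus and an integral basis

In this section we work over $R=\mathbb Q[q^{\pm1},t^{\pm1},z^{-1}]$.

Draw elements of $\mathrm{AH}_n$ as braids on a cylinder, with the tensor product given by stacking in layers [CLLSS, §3.5]. The element $\pi=x_1\tau_1\cdots\tau_{n-1}$ is the crossingless braid which carries one strand across a fixed vertical line, the *seam*.

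Call a braid diagram, or a closed braid diagram on the torus, *admissible* if it crosses the seam only in the direction of $\pi$. Admissible braids are the words in $\tau_i^{\pm1}$ and $\pi$, and they span $\mathrm{AH}_n^+$. An admissible closed diagram has a class in $\operatorname{Tr}(\mathrm{AH}^+)$. An isotopy through admissible closed braids changes the word only by braid group identities and cyclic rotations, so it preserves this class.

Let $\mathbf x=(a,b)$ be primitive, with $a>0$ and $b\ge0$. Take a thin annulus around a straight closed curve of class $\mathbf x$, disjoint from the seam if $b=0$. Closed braids in this annulus, and isotopies between them, become admissible when squeezed towards the core. This defines an algebra homomorphism
$$\Phi_{\mathbf x}:\bigoplus_r\operatorname{Tr}(H_r)\to\operatorname{Tr}(\mathrm{AH}^+).$$

**Lemma 4.1.** *The products $\Phi_{\mathbf x_1}(h_1)\cdots\Phi_{\mathbf x_m}(h_m)$, with the slopes $b/a$ strictly increasing, span $\operatorname{Tr}(\mathrm{AH}^+)$.*

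*Proof.* Take an admissible closed diagram with $c$ crossings. By induction we may work modulo admissible diagrams with fewer crossings. In particular, we may switch crossings freely.

Cut the diagram along a horizontal circle. The resulting braid lifts to a path in $\mathbb R^n$ from a generic point $p$ to $gp$, where $g\in\mathbb Z^n\rtimes S_n$. Its crossings are its intersections with the hyperplanes $p_i-p_j\in\mathbb Z$.

Expand the braid word in the standard basis $T_y$ of the affine Hecke algebra. Only elements $y$ of the monoid generated by $s_1,\dots,s_{n-1},\pi$ occur. For such $y$, the element $T_y$ is a positive braid with straight strands and $\ell(y)$ crossings, and it is admissible. If the word is reduced, the expansion consists of the straight braid with the same endpoints and terms of length less than $c$. Otherwise all terms have length less than $c$, and we are done. So we may replace the diagram by the closure of the straight segment from $p$ to $gp$.

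Now cut this closed diagram at height $1/3$ and repeat. This replaces $p$ by $(2p+gp)/3$. That affine map is invertible, so all iterates of a sufficiently generic $p$ avoid the hyperplanes $p_i-p_j\in\mathbb Z$ and $p_i\in\mathbb Z$. Each step multiplies the vector of slopes $gp-p$ by $(2+\sigma)/3$, where $\sigma\in S_n$ is the linear part of $g$. The slopes therefore converge to their averages over the cycles of $\sigma$.

After finitely many steps, each component either misses the seam, or has nearly constant positive slope and is a closed braid in a thin straight annulus. In both cases it lies in the image of some $\Phi_{\mathbf x}$. Switch crossings so that the components lie in separate layers, ordered by slope. ∎

**Proposition 4.2.** *The $R$-modules $\operatorname{Tr}(\mathrm{AH}^+)$ and $\operatorname{Tr}(\mathrm{AH})$ are free. Inside their extensions to $\mathbb Q(q,t)$, they have as bases the monomials, ordered by slope, in the elements $v_{\mathbf x}=\{d(\mathbf x)\}w_{\mathbf x}$. Here $a>0$, $b\ge0$ in the first case, and $a>0$, $b\in\mathbb Z$ in the second.*

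*Proof.* The algebra $\bigoplus_r\operatorname{Tr}(H_r)$ is commutative and is generated by the classes $\gamma_r=[\tau_1\cdots\tau_{r-1}]$ [Tur88]. Since $R$ contains $\mathbb Q$ and $z^{-1}$, it is also generated by the classes $\rho_r$ defined by
$$\sum_{r\ge1}\rho_r\frac{s^r}{r}=\log\Big(1+z\sum_{r\geq1}\gamma_rs^r\Big).$$
By Lemma 4.1, ordered monomials in the $\Phi_{\mathbf x}(\rho_r)$ span $\operatorname{Tr}(\mathrm{AH}^+)$.

Over $\mathbb Q(q,t)$ we have $\rho_r=\{r\}P_r$, where $P_r$ is the power sum in the skein of the annulus [Mor02]. Over this field $\operatorname{Tr}(\mathrm{AH})$ embeds in the skein algebra of the torus [CLLSS, §3.5], and $\Phi_{\mathbf x}(P_r)$ is by definition the generator $P_{r\mathbf x}$ of [MS17]. By the main theorem of that paper, these generators satisfy (1.1) for $a>0$, up to an overall sign fixed by the orientation convention. Also $P_{1,b}=w_{1,b}$, and these elements generate the others under brackets. Hence $\Phi_{\mathbf x}(\rho_r)=\pm v_{r\mathbf x}$ over $\mathbb Q(q,t)$. By Theorem 3.5 our spanning set is independent, so it is a basis.

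The statement for $\mathrm{AH}$ follows by inverting $\theta$, since $\theta v_{a,b}=v_{a,a+b}$. ∎

## 5. The quantum Heisenberg categories

### 5.1. Morphism spaces

We recall the following facts from [BSW20, §§1–4, 10] and [LS13, §3]. They hold over any ground ring.

1. The category $\mathrm{Heis}_k$ is strictly pivotal and is generated by dual objects $\uparrow$ and $\downarrow$. Dots and crossings give homomorphisms $\iota^+:\mathrm{AH}_n\to\operatorname{End}(\uparrow^n)$ compatible with tensor products.

2. A sideways crossing is a component of an isomorphism ${\uparrow\downarrow}\cong{\downarrow\uparrow}\oplus\mathbf 1^{\oplus k}$ if $k\ge0$, or ${\uparrow\downarrow}\oplus\mathbf 1^{\oplus(-k)}\cong{\downarrow\uparrow}$ if $k\le0$. Dots slide through it modulo morphisms factoring through $\mathbf 1$.

3. The algebra $Z=\operatorname{End}(\mathbf 1)$ is the tensor product $\mathrm{Sym}\otimes\mathrm{Sym}$ of two rings of symmetric functions.

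4. For each oriented matching of boundary points, choose a diagram in which no string crosses itself and no two strings cross twice. Put an arbitrary integer number of dots at the end of each string. These diagrams form a basis of the morphism space as a right $Z$-module. Any diagram with $c$ crossings straightens to a combination of basis diagrams with at most $c$ crossings.

5. The same statements hold for $\mathcal H\subset \mathrm{Heis}_{-1}(z,-z^{-1})$, with $\mathrm{AH}_n^+$ in place of $\mathrm{AH}_n$ and nonnegative numbers of dots. In this case $Z$ is generated by the clockwise bubbles with nonnegative numbers of dots, and is the first factor $\mathrm{Sym}$.

Sliding a dot through a crossing changes a diagram by terms with fewer crossings. So in (4) the dots may be placed at any chosen point of each string.

Composing $\iota^+$ with $*$ and with rotation through $180^\circ$ gives homomorphisms $\iota^-:\mathrm{AH}_n\to\operatorname{End}(\downarrow^n)$, which reverse the order of tensor products.

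### 5.2. Triangular decomposition

Let $\mathcal C$ be $\mathrm{Heis}_k$ or $\mathcal H$. Put $\Gamma_{m,n}=\mathrm{AH}_m\otimes \mathrm{AH}_n\otimes Z$, using the positive algebras for $\mathcal H$. This algebra maps to $\operatorname{End}(\uparrow^m\downarrow^n)$.

**Proposition 5.1.** *Over a field, the map $\bigoplus_{m,n}\mathsf F_*(\Gamma_{m,n})\to \mathsf F_*(\mathcal C)$ is an isomorphism for both Hochschild homology and $K$-theory. Over any ground ring, the corresponding map on traces is surjective.*

*Proof.* By (2), every object is a summand of a finite sum of objects $\uparrow^m\downarrow^n$, so we may restrict to these. There are no morphisms between objects with different values of $m-n$. Fix this value. Write $X_r$ for the object with $\min(m,n)=r$, and $\Gamma_r$ for its algebra.

In a matching from $X_r$ to $X_{r'}$, the through strands form some $X_p$ with $p\le r,r'$. Choose its diagram to consist of caps, then a permutation of the through strands, then cups. By (4), composition gives an isomorphism
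$$\bigoplus_{p\le r,r'}U_{r'p}\otimes\Gamma_p\otimes V_{pr}\xrightarrow{\ \sim\ }\operatorname{Hom}(X_r,X_{r'}).\tag{5.1}$$
Here $U_{r'p}$ and $V_{pr}$ are the free $\Bbbk$-modules on the chosen diagrams of dotted cups and dotted caps, and $U_{pp}=V_{pp}=\Bbbk$.

In the trace, an endomorphism of $X_r$ factoring through $X_p$ has the same class as an endomorphism of $X_p$. Induction on $r$ now proves the last assertion.

For the first assertion, let $E=\operatorname{End}(X_0\oplus\dots\oplus X_N)$. Let $I_p$ be the ideal generated by the identities of $X_0,\dots,X_p$, with $I_{-1}=0$. By induction on $p$, the ideal $I_p$ is the sum of the terms of (5.1) with index at most $p$. Indeed, modulo $I_{p-1}$, morphisms out of $X_p$ lie in $U_{r'p}\Gamma_p$ and morphisms into $X_p$ lie in $\Gamma_pV_{pr}$.

It follows from (5.1) that $1_{X_p}$ is stratifying in $E/I_{p-1}$, with corner $\Gamma_p$. The homomorphism
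$$\Gamma_p\times\dots\times\Gamma_N\to E/I_{p-1}$$
therefore induces a map between the sequences (2.1) for this idempotent. By the five lemma and descending induction on $p$, it induces an isomorphism on $\mathsf F_*$. Take $p=0$ and pass to the colimit over $N$. ∎

In particular, by the Künneth formula, multiplication gives a linear isomorphism
$$\mathrm{HH}_*(\mathrm{AH})\otimes \mathrm{HH}_*(\mathrm{AH})\otimes\Omega^*(Z)\xrightarrow{\ \sim\ }\mathrm{HH}_*(\mathrm{Heis}_k),\tag{5.2}$$
where the first two factors are embedded by $\iota^+$ and $\iota^-$. The same holds for $\mathcal H$ with $\mathrm{AH}^+$.

## 6. An isomorphism between $\mathbb E_k$ and $\mathrm{HH}_*(\mathrm{Heis}_k)$

### 6.1. Degree zero

We need the main theorem of Mousaaid and Savage only for generic parameters. Their two indices are in the opposite order to ours.

**Theorem 6.1** ([MoS21]). *Over $\mathbb Q(q,t)$, the degree zero part of $\mathbb E_k$ is isomorphic to $\operatorname{Tr}(\mathrm{Heis}_k)$. The isomorphism sends $w_{\pm1,b}$ to $\iota^\pm[x_1^b]$. For $b>0$ it sends $\{b\}w_{0,b}$ and $\{b\}w_{0,-b}$, up to sign, to the power sums $p_b\otimes1$ and $1\otimes p_b$ in $Z$.*

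Taking brackets, we see that it sends $w_{\pm a,b}$ to $\iota^\pm(w_{a,b})$ for every $a>0$.

*Proof of Theorem 1.2.* First work over $R$. Put $v_{\pm a,b}=\iota^\pm(v_{a,b})$ for $a>0$, and let $v_{0,b}\in Z$ be the signed power sums of Theorem 6.1. The latter generate $Z$, since $\mathbb Q\subset R$. By Propositions 4.2 and 5.1, the ordered monomials in the $v_{\mathbf x}$ span $\operatorname{Tr}(\mathrm{Heis}_k)$.

Over $\mathbb Q(q,t)$ we have $v_{\mathbf x}=\{d(\mathbf x)\}w_{\mathbf x}$, so these monomials are independent by Theorem 6.1. Thus the trace is free over $R$. Relation (1.4) is a rescaling of (1.1), so it holds over $R$. The abstract algebra with these relations is spanned by ordered monomials, so the relations are defining. Traces commute with base change, which gives the result over any $\Bbbk$.

The ordered monomials with $b\geq0$ span $\operatorname{Tr}(\mathcal H)$, by the same two propositions. They are independent in $\operatorname{Tr}(\mathrm{Heis}_{-1})$. So $\operatorname{Tr}(\mathcal H)$ embeds there and has the stated presentation. ∎

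**Remark 6.2.** Suppose that $\Bbbk$ is a field of characteristic zero and that $q^2$ has finite order $e>1$. Then $[v_{1,0},v_{-1,e}]=-z^2v_{0,e}\neq0$, whereas (1.1) would make the two strands commute. So Theorem 1.1 fails at every such $q$.

We do not determine the higher homology at roots of unity. Proposition 5.1 reduces its additive structure to that of $\mathrm{HH}_*(\mathrm{AH})$, where new classes appear. For example, if $q^2=-1$ then $H_2\cong\Bbbk[y]/(y^2)$ is a retract of $\mathrm{AH}_2$, so $\mathrm{HH}_j(\mathrm{AH}_2)\ne0$ for all $j$.

### 6.2. The isomorphism

Assume the hypotheses of Theorem 1.1. Define classes in $\mathrm{HH}_*(\mathrm{Heis}_k)$ by
$$w_{\mathbf x}=v_{\mathbf x}/\{d(\mathbf x)\},\qquad \xi_{\pm a,b}=\iota^\pm(\xi_{a,b})\quad(a>0),\qquad \xi_{0,b}=b^{-1}Bw_{0,b}.$$
The $w_{\mathbf x}$ satisfy (1.1) with $\kappa=k$, by Theorem 1.2. Taking brackets again gives $w_{\pm a,b}=\iota^\pm(w_{a,b})$. For all $(a,b)$ we therefore have
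$$Bw_{a,b}=b\,\xi_{a,b},\qquad B\xi_{a,b}=0.\tag{6.1}$$

**Proposition 6.3.** *These classes satisfy (1.2) and (1.3).*

We prove this in Section 6.3.

*Proof of Theorem 1.1.* Proposition 6.3 gives a homomorphism $\mathbb E_k\to \mathrm{HH}_*(\mathrm{Heis}_k)$. The algebra $\Omega^*(Z)$ is free supercommutative on the $w_{0,b}$ and $\xi_{0,b}$. By Theorem 3.5 and (5.2), the homomorphism takes a PBW basis to a basis.

The decomposition (5.2) for $\mathcal H$ shows that $\mathrm{HH}_*(\mathcal H)$ embeds in $\mathrm{HH}_*(\mathrm{Heis}_{-1})$. Its image is spanned by the PBW monomials of $\mathbb E_{-1}^{\geq}$. The formula for $B$ is (6.1). ∎

### 6.3. Cross relations

*Proof of Proposition 6.3.* Write $\mathbf x=(a,b)$ and $\mathbf y=(a',b')$. Call $(\mathbf x,\mathbf y)$ *good* if (1.2) holds for this pair. Pairs with $aa'>0$ are good by Theorem 3.5. Pairs with $a=a'=0$ are good because $\Omega^*(Z)$ is supercommutative.

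**Step 1.** *If $b'\neq0$, and either $b=0$ or $(\mathbf y,\mathbf x)$ is good, then $(\mathbf x,\mathbf y)$ is good.*

This follows by applying the derivation $B$ to (1.1), which gives
$$b\,[\xi_{\mathbf x},w_{\mathbf y}]+b'\,[w_{\mathbf x},\xi_{\mathbf y}]=-(b+b')\{\det(\mathbf x\,\mathbf y)\}\,\xi_{\mathbf x+\mathbf y}.$$

**Step 2.** *Every pair with $a=0$ is good.*

The commutative algebra $\operatorname{End}(\uparrow)=\Gamma_{1,0}$ embeds in the trace, by Proposition 5.1. So the relation $[w_{0,b},w_{1,0}]=\{b\}w_{1,b}$ is an equality of morphisms,
$$w_{0,b}\otimes1_\uparrow-1_\uparrow\otimes w_{0,b}=\{b\}x_1^b.$$
Sliding $w_{0,b}$ across $n$ strands, we see that its commutator with a class from $\mathrm{HH}_*(\mathrm{AH}_n)$ is multiplication by $\{b\}(x_1^b+\dots+x_n^b)$. Now (3.4) proves the claim for $a'>0$. For downward strands the same argument applies with the opposite sign.

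**Step 3.** *We have $[w_{\mp1,0},\xi_{\pm1,0}]=0$.*

The Dennis trace is a natural homomorphism $K_1\to \mathrm{HH}_1$ which sends an automorphism $g$ to $[g^{-1}\otimes g]$. Thus $[w_{-1,0},\xi_{1,0}]$ is the Dennis trace of
$$\chi=[{\downarrow\uparrow},\,1\otimes x_1]-[{\uparrow\downarrow},\,x_1\otimes1]\in K_1(E),\qquad E=\operatorname{End}(\mathbf 1\oplus{\uparrow\downarrow}).$$
Modulo morphisms factoring through $\mathbf 1$, the sideways crossing is an isomorphism intertwining these two automorphisms. Hence $\chi$ vanishes in $K_1(E/I_0)$, and by (2.1) it comes from $K_1(Z)$.

Since $Z$ is a polynomial ring over a field, $K_1(Z)=\Bbbk^\times$. The Dennis trace of a scalar is zero, because homology is taken over $\Bbbk$. The other case is the same, with the dot on the downward strand.

**Step 4.** *We have $[w_{\mp1,0},\xi_{\pm n,0}]=0$ for $n\geq2$.*

By Theorem 3.5, $\{n\}\xi_{n,0}=[w_{1,1},\xi_{n-1,-1}]$. The Jacobi identity and Step 1 give
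$$\{n\}[w_{-1,0},\xi_{n,0}]=z\,[w_{0,1},\xi_{n-1,-1}]-z\,[w_{1,1},\xi_{n-2,-1}].$$
The first pair on the right is good by Step 2. The second is good by Theorem 3.5 if $n>2$, and by Steps 1 and 2 if $n=2$. Both brackets equal $\{n-1\}\xi_{n-1,0}$, so they cancel. Negating all first coordinates gives the other case.

**Step 5.** *Conclusion.*

Consider the even elements of $\mathfrak g$ whose brackets with every $\xi_{\mathbf y}$ are preserved by the map to $\mathrm{HH}_*(\mathrm{Heis}_k)$. By (1.1) and the Jacobi identity, they form a Lie subalgebra. By Steps 1–4 it contains $\kappa$, $w_{\pm1,0}$ and all $w_{0,b}$.

These elements generate the even part. Indeed, $[w_{0,b},w_{\pm1,0}]=\pm\{b\}w_{\pm1,b}$. For $a\ge2$, the bracket $[w_{\pm1,r},w_{\pm(a-1),b-r}]$ is a nonzero multiple of $w_{\pm a,b}$ whenever $b\ne ar$. This proves (1.2).

Applying $B$ to (1.2) gives $b\,[\xi_{\mathbf x},\xi_{\mathbf y}]=0$, which proves (1.3) for $b\ne0$. For $b=0$, write $\{a\}\xi_{a,0}=[w_{0,1},\xi_{a,-1}]$ and use the Jacobi identity. ∎

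## 7. The Grothendieck ring

*Proof of Theorem 1.3.* The stratification of Proposition 3.3 survives inverting the central element $x_1\cdots x_n$. In $\Lambda_\lambda$ this inverts the product of the variables in each group, and these products are among its polynomial generators.

Hence, for either category, the idempotents $\varepsilon_{\lambda'}\otimes\varepsilon_{\mu'}\otimes1$ of $\Gamma_{m,n}$, taken in lexicographic order, are stratifying in the successive quotients. The last quotient is zero. Each corner is a polynomial ring over $\Bbbk$ with finitely many of its variables inverted. By Grothendieck's theorem and passage to the colimit, its $K_0$ is generated by the free module of rank one.

By (2.1), the classes of these idempotents generate $K_0(\Gamma_{m,n})$. By Proposition 5.1, the group $K_0(\operatorname{Kar}\mathcal C)$ is then generated by the classes
$$[\uparrow^{|\lambda|},\varepsilon_{\lambda'}]\cdot[\downarrow^{|\mu|},\varepsilon_{\mu'}],$$
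where $\lambda$ and $\mu$ run over all partitions.

Identify $p_a$ with $w_{a,0}$. By the definition of $w_{a,0}$, the Chern character sends the displayed class to $e^+_{\lambda'}e^-_{\mu'}$. These elements are linearly independent by Theorem 1.1. So the Chern character is injective, and its image is the ring generated by the $e_n^\pm$, which is $\mathfrak h_k$. ∎
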